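\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\normal}{\trianglelefteq}

\begin{document}

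\centerline{\Large\bf $B$-groups in positive characteristic}\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} This note extends the theory of $B$-groups to a field $k$ of characteristic $p>0$, with no restriction on the orders of the groups. It determines which finite groups index a composition factor of the Burnside functor $kB$, and describes all subfunctors of $kB$ by ideals in Burnside rings of $p$-groups. Unlike in characteristic~0, the multiplicities are unbounded and include Cartan numbers of Mackey algebras, and the prime ideals of $kB$ come in families of arbitrarily large dimension.\vspace{2ex}\par
\noindent{\bf AMS Subject classification:} 19A22, 20C20, 20J15.\par}

\section{Introduction}

The Burnside functor $kB$ over a field $k$ is the unit of the tensor category of biset functors, and its subfunctors are its ideals. Bouc introduced $B$-groups in order to describe them. To each normal subgroup $N$ of a finite group $G$ he attached a rational number $m_{G,N}$, and he called $G$ a {\em $B$-group} when $m_{G,N}=0$ for all $N\neq\un$. Write $S_{G,V}$ for the simple biset functor with minimal group $G$ and value $V$ at $G$, where $V$ is a simple $k\Out(G)$-module.

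\begin{thm}[Bouc {\cite{B96}, \cite[Chapter 5]{B10}}]\label{zero}
Let $k$ have characteristic $0$. The composition factors of $kB$ are the functors $S_{G,k}$, for $G$ a $B$-group, each with multiplicity one. The subfunctors of $kB$ correspond bijectively to the sets of isomorphism classes of $B$-groups which are closed upwards for the relation of being a quotient.
\end{thm}

This theorem is the setting of the conjectures of \cite{B13}, and of the recent classification of the prime ideals of $kB$ by Bouc, Calder\'on and Romero \cite{BCR}. Its proof uses the primitive idempotents of $\mathbb{Q}B(G)$. It therefore carries over to characteristic $p$ for groups of order prime to $p$ (see \cite[Chapter 5]{B10}, and \cite[Theorem 8.2]{BT} for groups of prime power order). The purpose of this note is to treat all finite groups.

From now on, $p$ is a prime and $k$ is a field of characteristic $p$. Let $O^p(G)$ be the smallest normal subgroup of $G$ whose quotient is a $p$-group, and set $\ov G=G/O^p(G)$. The numbers $m_{G,N}$ need not lie in $\Zp$, but they do when $N\leq O^p(G)$ (Lemma~\ref{ops}).

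\begin{defn}
A finite group $G$ is a {\em $B_p$-group} if $m_{G,N}\in p\Zp$ for every minimal normal subgroup $N$ of $G$ contained in $O^p(G)$. A group $G$ is {\em exceptional} if $G=O^p(G)\times C$, with $C$ of order $p$.
\end{defn}

\begin{thmA}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item Some functor $S_{G,V}$ is a composition factor of $kB$.
\item The functor $S_{G,k}$ is a composition factor of $kB$.
\item Some non-zero element of $kB(G)$ is killed by all proper restrictions and all proper deflations.
\item The group $G$ is a non-exceptional $B_p$-group.
\end{enumerate}
\end{thmA}

The closed sets of Theorem~\ref{zero} are replaced by {\em closed systems} of ideals (Definition~\ref{system}).

\begin{thmB}
Let $R$ be a commutative $\Zp$-algebra. The lattice of subfunctors of $RB$ is isomorphic to the lattice of closed systems of ideals $\fa_G\subseteq RB(\ov G)$. Such a system is determined by its terms at the $B_p$-groups.
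\end{thmB}

When $G=O^p(G)$ the algebra $kB(\ov G)$ is a field, and $\fa_G$ only records whether $G$ belongs to some set. The last two theorems show that in general one cannot do without the ideals.

\begin{thmC}
Let $G$ be a $B_p$-group, and set $H=O^p(G)$ and $P=\ov G$.
\begin{enumerate}
\item The multiplicity of $S_{G,V}$ in $kB$ is at most the multiplicity of $V$ in the permutation $k\Out(G)$-module $kB(P)$.
\item If $p\nmid|Z(G)|$, and if $d$ is the minimal number of generators of $P$, then $(S_{G,k})^{\oplus d}$ is a subquotient of $kB$.
\item Suppose that $C_G(H)=\un$, so that $P\leq A=\Out(H)$ and $\Out(G)=N_A(P)/P$. Suppose also that $H$ is a non-abelian simple group or a solvable $B$-group. Then the multiplicity of $S_{G,V}$ in $kB$ equals that of the simple Mackey functor indexed by $(P,V)$ in the Burnside Mackey functor of $A$ over $k$. If $P$ is abelian, the bound in Assertion~1 is attained.
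\end{enumerate}
\end{thmC}

\begin{thmD}
For every $d\geq1$, the poset of subspaces of $k^d$ embeds in the poset of prime ideals of $kB$.
\end{thmD}

The method is to replace the rational idempotents by the $p$-local idempotents of Dress. These were used in a similar way by Yoshida for units of Burnside rings \cite{Y90}, and by Th\'evenaz and Webb for Mackey functors \cite{TW}. The additional point here is the effect of deflation: the number $m_{G,N}$ becomes an element of the local ring $\Zp B(\ov G)$.

\section{Deflation and Dress idempotents}

All groups are finite. The following facts can be found in Chapters 2, 4 and~5 of \cite{B10}. Every transitive $(K,G)$-biset has the form
\begin{equation}\label{factor}
\Ind_T^K\,\Inf_{T/M}^T\,\Iso\,\Def_{X/N}^X\,\Res_X^G ,
\end{equation}
for an isomorphism $X/N\to T/M$ between sections of $G$ and $K$. The algebra $kB(G,G)$ is the direct sum of $k\Out(G)$ and the ideal $I_G$ spanned by the bisets which factor through a smaller group. This ideal kills $S_{G,V}(G)=V$. There is a ring homomorphism $u\mapsto\tilde u$ from $B(G)$ to $B(G,G)$, sending $[G/X]$ to $\Ind_X^G\Res_X^G$, and $\tilde u$ acts on $B(G)$ as multiplication by $u$.

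An element of $\mathbb{Q}B(G)$ is determined by its {\em marks}, that is, its numbers of fixed points under the subgroups of $G$. Let $e_X^G$ be the idempotent with mark 1 at the conjugates of $X$, and 0 elsewhere. Then $\Ind_X^Ge_X^X=|N_G(X):X|\,e_X^G$, and for $N\normal G$
$$\Def_{G/N}^Ge_G^G=m_{G,N}\,e_{G/N}^{G/N},\qquad m_{G,N}=\frac1{|G|}\sum_{XN=G}|X|\,\mu(X,G),$$
where $\mu$ denotes the M\"obius function of the subgroup lattice. Thus $m_{G,N}=m_{G,M}\,m_{G/M,N/M}$ for normal subgroups $M\leq N$, so the definition of a $B$-group need only be checked on minimal normal subgroups. If $N$ is minimal normal and abelian, with $c$ complements in $G$, then
\begin{equation}\label{compl}
m_{G,N}=1-c/|N|
\end{equation}
by \cite[Proposition 5.6.4]{B10}.

A homomorphism $\varphi:K\to G$ induces a map $\ov\varphi:\ov K\to\ov G$. Restriction along $\varphi$ is denoted by $\varphi^*$. If $O^p(G)\leq X\leq G$, then $O^p(X)=O^p(G)$, so $\ov X$ is a subgroup of $\ov G$.

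\begin{thm}[Dress {\cite{D}, see also \cite{Y83}}]\label{dress}
The idempotent $f_G$ with mark $1$ at the subgroups containing $O^p(G)$, and mark $0$ elsewhere, lies in $\Zp B(G)$. If $P$ is a $p$-group, the ring $\Zp B(P)$ is local, and its residue map is any one of the marks taken modulo $p$.
\end{thm}

\begin{nota}
Let $R$ be a commutative $\Zp$-algebra. Let $\rho_G:RB(G)\to RB(\ov G)$ be the ring homomorphism induced by taking $O^p(G)$-fixed points. For $v\in RB(\ov G)$, set $\sigma_G(v)=f_G\cdot\Inf_{\ov G}^Gv$.
\end{nota}

\begin{lem}\label{ops}
Let $H=O^p(G)$, let $X\leq G$ and $N\normal G$.
\begin{enumerate}
\item The map $\rho_G\sigma_G$ is the identity, and $\sigma_G\rho_G$ is multiplication by $f_G$. The element $1-f_G$ is a $\Zp$-linear combination of elements $[G/Y]$ with $Y<G$.
\item If $\varphi:K\to G$ satisfies $\varphi(K)\geq H$, then $\rho_K\varphi^*=\ov\varphi^{\,*}\rho_G$.
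\item If $X\geq H$, then $\Res_X^G\sigma_G=\sigma_X\Res_{\ov X}^{\ov G}$ and $\rho_G\Ind_X^G=\Ind_{\ov X}^{\ov G}\rho_X$. Otherwise $\Res_X^G\sigma_G=0$ and $\rho_G\Ind_X^G=0$.
\item If $N\leq H$, there is an element $\mm_{G,N}\in\Zp B(\ov G)$ whose mark at $Y/H$ is $m_{Y,N}$, for all $Y\geq H$. Identifying $\ov{G/N}$ with $\ov G$,
$$\Def_{G/N}^G\,\sigma_G(v)=\sigma_{G/N}(\mm_{G,N}\,v).$$
\item If $N\cap H=\un$, then $\Def_{G/N}^G\,\sigma_G(v)=\sigma_{G/N}\big(\Def_{\ov{G/N}}^{\ov G}\,v\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to take $R=\Zp$, so that identities can be checked on marks. For $Y\geq H$, the mark of $\rho_G(u)$ at $Y/H$ is that of $u$ at $Y$, and the mark of $\sigma_G(v)$ at $Y$ is that of $v$ at $Y/H$. All other marks of $\sigma_G(v)$ vanish. This gives the first two claims of Assertion~1 and the formulas for restriction in Assertion~3. Assertion~2 holds because $\varphi\big(O^p(K)\big)=H$. Moreover $\rho_G$ sends $[G/Y]$ to $[\ov G/\ov Y]$ if $Y\geq H$, and to 0 otherwise. This gives the formulas for induction. As $\rho_G(1-f_G)=0$, it also completes Assertion~1.

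For the last two assertions, recall that $\Def_{G/N}^G(u\cdot\Inf_{G/N}^Gw)=\Def_{G/N}^G(u)\cdot w$.

Let $N\leq H$. For $Y\geq H$, the normalizer of $Y/N$ in $G/N$ is $N_G(Y)/N$, so $\Def_{G/N}^Ge_Y^G=m_{Y,N}\,e_{Y/N}^{G/N}$. Sum this over the conjugacy classes of such $Y$. It follows that $\mm_{G,N}=\rho_{G/N}\Def_{G/N}^Gf_G$ has the stated marks, and that $\Def_{G/N}^Gf_G=\sigma_{G/N}(\mm_{G,N})$. The element $\mm_{G,N}$ has coefficients in $\Zp$ because $f_G$ does. Multiplying by the inflation of $v$ gives Assertion~4.

Let $N\cap H=\un$. If $YN\geq H$, then $O^p(Y)N=HN$. Since $O^p(Y)\leq H$, this forces $O^p(Y)=H$. So $YN\geq H$ if and only if $Y\geq H$, which means that $f_G=\Inf_{G/N}^Gf_{G/N}$. Hence $\Def_{G/N}^G\sigma_G(v)=f_{G/N}\cdot\Def_{G/N}^G\Inf_{G/H}^Gv$. Assertion~5 follows, since $\Def_{G/N}^G\Inf_{G/H}^G=\Inf_{G/HN}^{G/N}\Def_{G/HN}^{G/H}$.
\end{proof}

\begin{rem}\label{alt}
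By Theorem~\ref{dress}, the element $\mm_{G,N}$ is invertible if $m_{G,N}\notin p\Zp$. If $m_{G,N}\in p\Zp$, its image in $kB(\ov G)$ is a linear combination of elements $[\ov G/S]$ with $S<\ov G$, because $m_{G,N}$ is the coefficient of $[\ov G/\ov G]$.
\end{rem}

\section{Proof of Theorem A}

Call an element of $kB(G)$ {\em primitive} if it is killed by all proper restrictions and all proper deflations. By (\ref{factor}), a primitive element is killed by every biset from $G$ to a smaller group.

\begin{lem}\label{prim}
Let $G$ be a $B_p$-group and $v\in kB(\ov G)$. Suppose that all proper restrictions of $v$ vanish. Suppose also that $v$ is primitive, or that every minimal normal subgroup of $G$ lies in $O^p(G)$. Then $\sigma_G(v)$ is primitive.
\end{lem}

\begin{proof}
The proper restrictions of $\sigma_G(v)$ vanish by Lemma~\ref{ops}(3). Let $N$ be a minimal normal subgroup of $G$. For $S<\ov G$ we have $[\ov G/S]\,v=\Ind_S^{\ov G}\Res_S^{\ov G}v=0$. So if $N\leq O^p(G)$, then $\mm_{G,N}\,v=0$ by Remark~\ref{alt}, and Lemma~\ref{ops}(4) applies. Otherwise $N\cap O^p(G)=\un$ and $v$ is primitive, and Lemma~\ref{ops}(5) applies.
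\end{proof}

\begin{lem}\label{pgroup}
Let $P$ be a $p$-group of order at least $p^2$. Then
$$\omega_P=[P/\un]-\sum_Z[P/Z],$$
where $Z$ runs through the central subgroups of order $p$, is primitive in $kB(P)$.
\end{lem}

\begin{proof}
Let $E$ be the subgroup generated by these $Z$, and let $M$ be a maximal subgroup of $P$. The restriction of $[P/\un]$ to $M$ is $p[M/\un]=0$. The restriction of $[P/Z]$ is $p[M/Z]=0$ if $Z\leq M$, and $[M/\un]$ otherwise. The number of $Z$ not contained in $M$ is 0 or $|E\cap M|$. Now $E\cap M\neq\un$, as $M$ is a non-trivial normal subgroup of $P$. So $\Res_M^P\omega_P=0$.

Let $Z_0$ be central of order $p$. Under deflation to $P/Z_0$, the terms $[P/\un]$ and $[P/Z_0]$ cancel. The image of any other term depends only on $ZZ_0$, and each such product comes from exactly $p$ subgroups $Z\neq Z_0$. So $\Def_{P/Z_0}^P\omega_P=0$.
\end{proof}

The element $\omega_P$ is the reduction modulo $p$ of the faithful part of $[P/\un]$, in the sense of \cite[Chapter 6]{B10}.

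\begin{proof}[Proof of Theorem A]
Set $H=O^p(G)$ and $P=\ov G$.

Assume Condition 4. Let $v=[P/\un]$ if $|P|\leq p$, and $v=\omega_P$ otherwise. If $|P|=p$, then $\Res_\un^Pv=p=0$, and every minimal normal subgroup of $G$ lies in $H$, since $G$ is not exceptional. In the other cases $v$ is primitive. By Lemma~\ref{prim}, the element $w=\sigma_G(v)$ is primitive. It is non-zero, since $\rho_G(w)=v$, so Condition 3 holds. It is also fixed by $\Aut(G)$. The subfunctor $F$ generated by $w$ therefore vanishes on all smaller groups, and $F(G)=kw$. The quotient of $F$ by its largest subfunctor vanishing at $G$ is $S_{G,k}$. So Condition 2 holds.

Condition 2 implies Condition 1. So does Condition 3: the subfunctor generated by a non-zero primitive element has a simple quotient, which is non-zero at $G$ and zero on all smaller groups.

Finally, suppose that Condition 4 fails. It is enough to find an element of $I_G$ acting as the identity on $kB(G)$, for then $I_G$ kills no non-zero subquotient of $kB(G)$, and Condition 1 fails. By Lemma~\ref{ops}(1) we have $1-\tilde f_G\in I_G$. So it remains to realize multiplication by $f_G$.

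If $G$ is not a $B_p$-group, there is a non-trivial normal subgroup $N\leq H$ of $G$ such that $\mm_{G,N}$ is invertible. For $u\in kB(G)$,
$$f_Gu=\sigma_G(\mm_{G,N}^{-1})\cdot\Inf_{G/N}^G\Def_{G/N}^G(f_Gu).$$
Indeed both sides lie in $f_G\,kB(G)$, and they have the same image under $\rho_G$ by Lemma~\ref{ops}. The right hand side is the action of an element of $I_G$.

If $G=H\times C$ is exceptional, identify $G/C$ with $H$ and $P$ with $C$. An element $a+b\,[C/\un]$ of $kB(C)$ has restriction $a$ and deflation $a+b$ to the trivial group. Applying $\rho_G$ as before, we get
$$f_Gu=f_G\cdot\Big(\Inf_{G/C}^G\Res_H^G+\Ind_H^G\big(\Def_{G/C}^G-\Res_H^G\big)\Big)(f_Gu).$$
The right hand side is again the action of an element of $I_G$.
\end{proof}

\begin{cor}
An element of $B(G)$ is divisible by $p$ if and only if its image in $B(X/N)$ is divisible by $p$ for every section $X/N$ of $G$ which is a non-exceptional $B_p$-group. No smaller class of groups has this property for all $G$.
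\end{cor}

\begin{proof}
Let $u\neq0$ in $\mathbb{F}_pB(G)$, and choose a section of least order on which its image is non-zero. That image is primitive, so Theorem A applies. Conversely, a non-zero primitive element is detected on no proper section.
\end{proof}

\section{The lattice of subfunctors}

\begin{defn}\label{system}
A {\em closed system} over $R$ assigns to each finite group $G$ an ideal $\fa_G$ of $RB(\ov G)$, subject to the following conditions:
\begin{enumerate}
\item[(i)] If $\varphi:K\to G$ satisfies $\varphi(K)\geq O^p(G)$, then $\ov\varphi^{\,*}(\fa_G)\subseteq\fa_K$.
\item[(ii)] If $O^p(G)\leq X\leq G$, then $\Ind_{\ov X}^{\ov G}\fa_X\subseteq\fa_G$.
\item[(iii)] Let $N$ be a minimal normal subgroup of $G$. If $N\leq O^p(G)$, then $\mm_{G,N}\,\fa_G\subseteq\fa_{G/N}$. Otherwise $\Def_{\ov{G/N}}^{\ov G}\,\fa_G\subseteq\fa_{G/N}$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem B]
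To a subfunctor $F$, associate the ideals $\fa_G=\rho_GF(G)$. To a closed system $\fa$, associate
$$F_\fa(G)=\{u\in RB(G)\mid\rho_X\Res_X^Gu\in\fa_X\ \text{for all }X\leq G\}.$$
Both constructions preserve inclusions. We show that they are inverse bijections.

Write $u=f_Gu+(1-f_G)u$. By Lemma~\ref{ops}(1) and induction on $|G|$, there are scalars $c_X\in\Zp$ such that
\begin{equation}\label{expand}
u=\sum_{X\leq G}c_X\,\Ind_X^G\,\sigma_X\rho_X\Res_X^Gu\qquad\text{for all }u\in RB(G).
\end{equation}

Let $F$ be a subfunctor. As $F(G)$ is an ideal, an element $v$ lies in $\rho_GF(G)$ if and only if $\sigma_G(v)\in F(G)$. So the associated system $\fa$ is closed, by Lemma~\ref{ops}. Clearly $F\subseteq F_\fa$, and (\ref{expand}) gives the reverse inclusion.

Now let $\fa$ be any closed system. Then $F_\fa$ is stable under restriction by definition. It is stable under isomorphisms and inflation by (i) and Lemma~\ref{ops}(2). It is stable under induction by the Mackey formula, (ii) and Lemma~\ref{ops}(3).

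For deflation, we have $\Res_{Y/N}^{G/N}\Def_{G/N}^G=\Def_{Y/N}^Y\Res_Y^G$. So it is enough to show that $\rho_{G/N}\Def_{G/N}^Gu\in\fa_{G/N}$ for all $G$, $N$ and $u\in F_\fa(G)$. By (\ref{expand}), we may take $u=\Ind_X^G\sigma_X(v)$ with $v\in\fa_X$. Apply (iii) and Lemma~\ref{ops}(4),(5) along a chief series of $X$ through $X\cap N$. This gives
$$\Def_{G/N}^Gu=\Ind_{XN/N}^{G/N}\,\sigma_{XN/N}(v')$$
for some $v'\in\fa_{XN/N}$. The claim now follows from Lemma~\ref{ops}(3) and (ii). So $F_\fa$ is a subfunctor.

Finally $\sigma_G(\fa_G)\subseteq F_\fa(G)$, by Lemma~\ref{ops}(3) and (i). Hence $\rho_GF_\fa(G)=\fa_G$.

If $G$ is not a $B_p$-group, then $\mm_{G,N}$ is invertible for some minimal normal subgroup $N\leq O^p(G)$. Then $\fa_G=\fa_{G/N}$, by (i) and (iii). The last claim of the theorem follows by induction on $|G|$.
\end{proof}

\section{Multiplicities}

The multiplicity of $S_{G,V}$ in $kB$ is that of the simple $kB(G,G)$-module $V$ in $kB(G)$ (cf.\ \cite[Section 3]{BST}).

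\begin{lem}\label{over}
Suppose that $H=O^p(G)$ is a non-abelian simple group or a solvable $B$-group, and that $C_G(H)=\un$. Then every group $X$ with $H\leq X\leq G$ is a $B$-group.
\end{lem}

\begin{proof}
Let $N$ be a minimal normal subgroup of $X$. Then $N\leq H$, as $C_G(H)=\un$.

Suppose that $H$ is simple, so $N=H$. If $m_{X,H}\neq0$, the largest quotient $B$-group $\beta(X)$ of $X$ is a quotient of $X/H$ \cite[Theorem 5.4.11]{B10}, hence a $p$-group. By Baumann's theorem \cite{Ba}, if $\beta(X)/O_p\big(\beta(X)\big)$ is cyclic then so is $X/O_p(X)$. This is impossible, as $X$ is not solvable.

Suppose that $H$ is a solvable $B$-group. By (\ref{compl}), each minimal normal subgroup $W$ of $H$ has exactly $|W|$ complements. The group $W$ permutes them freely, since $Z(H)=\un$. So $H^1(H/W,W)=0$. Moreover the Frattini subgroup of $H$ is trivial, so the abelian normal subgroup $N$ has a complement in $H$, by Gasch\"utz's theorem. Now $N$ is a direct product of minimal normal subgroups $W$ of $H$, and $H^1(H/N,W)$ embeds in $H^1(H/W,W)$ by inflation. Hence $H^1(H/N,N)=0$, and the complements of $N$ in $H$ form one free $N$-orbit. By the Frattini argument, $L\mapsto N_X(L)$ is a bijection from this orbit to the set of complements of $N$ in $X$, with inverse $Y\mapsto Y\cap H$. So $m_{X,N}=0$ by~(\ref{compl}).
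\end{proof}

\begin{lem}\label{rigid}
Let $G$ be as in Lemma~\ref{over}, and let $b$ be a transitive $(K,G)$-biset. Then $\rho_K\,b\,\sigma_G=0$, unless $b=\Ind_T^K\,\pi^*\,\Res_X^G$, where $T\geq O^p(K)$, $X\geq H$, and $\pi:T\to X$ is a surjective homomorphism. In that case
$$\rho_K\,b\,\sigma_G=\Ind_{\ov T}^{\ov K}\;\ov\pi^{\,*}\,\Res_{\ov X}^{\ov G}.$$
\end{lem}

\begin{proof}
Write $b$ as in (\ref{factor}). By Lemma~\ref{ops}(3), we may assume that $T\geq O^p(K)$ and $X\geq H$. If $N\neq\un$, then $N\cap H\neq\un$, and all marks of $\mm_{X,N\cap H}$ vanish by Lemma~\ref{over}. Then $\Def_{X/N}^X\sigma_X=0$. If $N=\un$, the formula follows from Lemma~\ref{ops}(1)--(3).
\end{proof}

\begin{proof}[Proof of Theorem C]
The idempotent $\tilde f_G$ commutes with $\Out(G)$ and acts as the identity on $V$, since $1-\tilde f_G\in I_G$. So the multiplicity can be computed in the module $f_G\,kB(G)\cong kB(P)$ over $\tilde f_G\,kB(G,G)\,\tilde f_G$. This algebra acts through $k\Out(G)$ and the space of operators $\mathcal I=\rho_GI_G\sigma_G$. The multiplicity of $S_{G,V}$ is thus the number of composition factors of $kB(P)$ which are killed by $\mathcal I$ and isomorphic to $V$ over $k\Out(G)$. This proves Assertion~1.

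\smallskip
For Assertion~2, let $\Phi(P)$ be the Frattini subgroup of $P$. For $1\leq j\leq d$, set
$$v_j=\sum_{\substack{\Phi(P)\leq S\leq P\\|P:S|=p^j}}[P/S].$$
Let $M$ be a maximal subgroup of $P$. The terms with $S\leq M$ restrict to $p[M/S]=0$. The others restrict to $[M/S\cap M]$, and each value of $S\cap M$ occurs $p^j$ times. So $\Res_M^Pv_j=0$. A minimal normal subgroup of $G$ not contained in $H$ would map isomorphically onto a minimal normal subgroup of $P$, so it would be central of order $p$. There is none, and Lemma~\ref{prim} shows that the elements $w_j=\sigma_G(v_j)$ are primitive.

The $w_j$ are linearly independent and fixed by $\Aut(G)$. Let $F$ be the subfunctor they generate, and let $F_0$ be its largest subfunctor vanishing at $G$. In $F/F_0$, each $w_j$ generates a copy of $S_{G,k}$. As $F(G)$ has dimension $d$, it follows that $F/F_0\cong(S_{G,k})^{\oplus d}$.

\smallskip
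For Assertion~3, take $K=G$ in Lemma~\ref{rigid}. The map $\pi$ sends $H$ onto $H$, so it restricts to an automorphism $a$ of $H$. View $T$ and $X$ as subgroups of $\Aut(H)$. The relation $a(tht^{-1})=\pi(t)a(h)\pi(t)^{-1}$, for $t\in T$ and $h\in H$, shows that $\pi$ is conjugation by $a$. Hence $\mathcal I$ is spanned by the operators
$$\Ind_{{}^aQ}^P\;c_a\,\Res_Q^P\qquad(Q<P,\ a\in A,\ {}^aQ\leq P),$$
where $c_a$ is transport by conjugation. These span the operators on $kB(P)$ which come from the Mackey algebra of $A$ and factor through a smaller subgroup. So the number described in the first paragraph is also the multiplicity of the simple Mackey functor indexed by $(P,V)$.

If $P$ is abelian, such an operator sends $[P/S]$ to $|P:QS|\,[P/{}^a(Q\cap S)]$. This is zero unless $QS=P$, and then $|Q\cap S|<|S|$. So $\mathcal I$ kills the quotients of the filtration of $kB(P)$ by the order of $S$, and the bound of Assertion~1 is attained.
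\end{proof}

\begin{cor}
Let $\mathcal V$ be a class of finite groups closed under subquotients and direct products, which contains a non-nilpotent group. Then for some prime $p$, the restriction of $\mathbb{F}_pB$ to $\mathcal V$ has unbounded multiplicities, and its lattice of subfunctors is not distributive.
\end{cor}

\begin{proof}
By Schmidt's theorem on minimal non-nilpotent groups, a non-nilpotent group of least order in $\mathcal V$ has the form $W\rtimes C_p$, where $C_p$ acts faithfully and irreducibly on the elementary abelian $p'$-group $W$. The group $G=(W\rtimes C_p)^d$ has trivial centre, and its minimal normal subgroups are the $d$ copies $W_i$ of $W$. The group $G/W_i$ has a central subgroup acting on $W_i$ without non-trivial fixed points, so $H^1(G/W_i,W_i)=0$. Thus $G$ is a $B$-group, by (\ref{compl}). Now apply Assertion~2 of Theorem C.
\end{proof}

\section{Prime ideals}

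By \cite[Proposition 3.8]{BCR}, a proper subfunctor $\fp$ of $kB$ is prime if and only if $u\times u'\in\fp(K\times K')$ implies $u\in\fp(K)$ or $u'\in\fp(K')$.

\begin{proof}[Proof of Theorem D]
Choose a prime $r\neq p$ and distinct primes $q_1,\ldots,q_d$ congruent to 1 modulo $pr$. Let $C=\Z/q_1\cdots q_d\Z$. Choose $a\in C^\times$ of order $r$ modulo each $q_i$, and let $P\cong(C_p)^d$ be the group of elements of $C^\times$ of order dividing $p$. Set
$$H=C\rtimes\langle a\rangle,\qquad G=C\rtimes(\langle a\rangle\times P).$$
Then $H=O^p(G)$, $C_G(H)=\un$ and $\ov G=P$. The minimal normal subgroups of $H$ are the Sylow subgroups of $C$, and the one of order $q_i$ has $q_i$ complements. So $H$ is a solvable $B$-group, and Lemma~\ref{rigid} applies to $G$.

Let $\Lambda$ be the complex character ring of $P$, tensored with $k$, and let $\lambda:kB(P)\to\Lambda$ be the linearization map. Choose a basis $\chi_1,\ldots,\chi_d$ of the character group of $P$, and set $t_i=\chi_i-1$. Then
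$$\Lambda=k[t_1,\ldots,t_d]/(t_1^p,\ldots,t_d^p),\qquad\lambda\big([P/\ker\chi_i]\big)=t_i^{p-1}.$$
For $c\in k^d$, set $v_c=\sum_ic_i\,[P/\ker\chi_i]$. For a subspace $U$ of $k^d$, let $J_U$ be the ideal of $\Lambda$ generated by the elements $\lambda(v_c)$ with $c\in U$. These are homogeneous of degree $p-1$. So $J_U$ is proper, and $\lambda(v_c)\in J_U$ if and only if $c\in U$.

For $n\geq1$, let $\theta_n$ be the composite ring homomorphism
$$kB(G^n)\longrightarrow kB(P^n)\longrightarrow\Lambda^{\otimes n}\longrightarrow(\Lambda/J_U)^{\otimes n}$$
of $\rho_{G^n}$, linearization and projection. For a finite group $K$, set
$$\fp_U(K)=\{u\in kB(K)\mid\theta_n(bu)=0\ \text{for all }n\geq1\text{ and }b\in kB(G^n,K)\}.$$
This defines a subfunctor, which is proper because $\theta_1(1)\neq0$. If $\theta_n(bu)\neq0$ and $\theta_{n'}(b'u')\neq0$, then
$$\theta_{n+n'}\big((b\times b')(u\times u')\big)=\theta_n(bu)\otimes\theta_{n'}(b'u')\neq0.$$
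So $\fp_U$ is prime. The map $U\mapsto\fp_U$ preserves inclusions, and it remains to prove that
$$\sigma_G(v_c)\in\fp_U(G)\iff c\in U.$$
The implication from left to right follows by taking $n=1$ and $b$ the identity.

Conversely, let $c\in U$. By Lemma~\ref{rigid}, we need only consider $b=\Ind_T^{G^n}\pi^*\Res_X^G$, where $T\geq H^n$, $X\geq H$ and $\pi:T\to X$ is surjective. Then $\pi(H^n)=H$, so some factor $H_i$ of $H^n$ maps onto a normal subgroup of $H$ of order divisible by $r$. The only such subgroup is $H$. So $\pi$ maps $H_i$ isomorphically onto $H$, and its subgroup $C_i\cong C$ onto $C$.

Let $g=(g_1,\ldots,g_n)\in T$. It acts on $C_i$ as multiplication by the image of $g_i$ in $G/C\leq C^\times$. Hence $\pi(g)$ acts on $C$ as multiplication by the same unit, that is, $\pi(g)C=g_iC$. So $\ov\pi$ is the restriction of the $i$-th projection $\mathrm{pr}_i:P^n\to P$, and
$$\rho_{G^n}\,b\,\sigma_G(v_c)=\Ind_{\ov T}^{P^n}\Res_{\ov T}^{P^n}\,\mathrm{pr}_i^*v_c=[P^n/\ov T]\cdot\mathrm{pr}_i^*v_c.$$
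The linearization of $\mathrm{pr}_i^*v_c$ is $1\otimes\cdots\otimes\lambda(v_c)\otimes\cdots\otimes1$, which vanishes in $(\Lambda/J_U)^{\otimes n}$. Thus $\theta_n\big(b\,\sigma_G(v_c)\big)=0$.
\end{proof}

\section{Comments}

\begin{rem}
Every $B$-group and every $p$-group is a $B_p$-group. For solvable groups, formula (\ref{compl}) turns Theorem A into a count of complements. For example, a nilpotent group is a $B_p$-group if and only if each non-trivial Sylow $q$-subgroup, for $q\neq p$, is elementary abelian of some rank $s$ with $q^{s-2}\equiv1\pmod p$.
\end{rem}

\begin{rem}
The Burnside Mackey functor of $A$ is projective, and its summand attached to the $p$-subgroups is indecomposable \cite{TW}. So the multiplicities in Assertion~3 of Theorem C are Cartan numbers of the Mackey algebra of $A$. For odd $p$, the groups $H=(S_3)^n$ give $A=S_n$ for every $n$. Non-trivial modules $V$ do occur. Take $p=2$ and $H=P\Omega_8^+(3)$, so that $A=S_4$, and let $P$ be the normal four-subgroup. Then $\Out(G)=S_3$ permutes the three subgroups of order 2 of $P$, and $S_{G,V}$ has multiplicity one for the simple module $V$ of dimension 2.
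\end{rem}

\begin{rem}
In characteristic 0, the poset of prime ideals of $kB$ does not depend on the field \cite[Theorem 4.8]{BCR}. By Theorem D, in characteristic $p$ it has at least $|k|$ elements. So it has no description by sets of finite groups which is valid for all $k$.
\end{rem}

\begin{rem}
Theorems A and B hold for all finite groups. The determination of the multiplicities is only partial. Theorem C gives them under the hypotheses of its Assertion~3. Together with Theorem A, it also gives them for a $B_p$-group with $G=O^p(G)$: then $S_{G,k}$ occurs once, and no other $S_{G,V}$ occurs. In the remaining cases its proof reduces the question to linear algebra in $kB(\ov G)$, but yields no closed formula. None of the results above depends on the conjectures of \cite{B13}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ba} M.~Baumann. The composition factors of the functor of permutation modules. {\em J. Algebra} 344 (2011), 284--295.
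\bibitem{B96} S.~Bouc. Foncteurs d'ensembles munis d'une double action. {\em J. Algebra} 183 (1996), 664--736.
\bibitem{B10} S.~Bouc. {\em Biset functors for finite groups}. Lecture Notes in Mathematics 1990, Springer, 2010.
\bibitem{B13} S.~Bouc. A conjecture on $B$-groups. {\em Math. Z.} 274 (2013), 367--372.
\bibitem{BCR} S.~Bouc, J.~M.~Calder\'on and N.~Romero. The prime ideals of the Burnside biset functor in characteristic zero. arXiv:2612.00643.
\bibitem{BST} S.~Bouc, R.~Stancu and J.~Th\'evenaz. Simple biset functors and double Burnside ring. {\em J. Pure Appl. Algebra} 217 (2013), 546--566.
\bibitem{BT} S.~Bouc and J.~Th\'evenaz. The group of endo-permutation modules. {\em Invent. Math.} 139 (2000), 275--349.
\bibitem{D} A.~Dress. A characterisation of solvable groups. {\em Math. Z.} 110 (1969), 213--217.
\bibitem{TW} J.~Th\'evenaz and P.~Webb. The structure of Mackey functors. {\em Trans. Amer. Math. Soc.} 347 (1995), 1865--1961.
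\bibitem{Y83} T.~Yoshida. Idempotents of Burnside rings and Dress induction theorem. {\em J. Algebra} 80 (1983), 90--105.
\bibitem{Y90} T.~Yoshida. On the unit groups of Burnside rings. {\em J. Math. Soc. Japan} 42 (1990), 31--64.
\end{thebibliography}

\end{document}
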